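\documentclass[twocolumn,twoside,pra]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Distance versus contraction width for tensor-network codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tensor-network codes come with exact algorithms for decoding and for calculating distances, provided the network can be contracted. Here we ask how large the distance of a contractible code can be. The cost of contraction is exponential in a width $w$. We construct stabilizer codes on $n$ qubits with linear distance and $w=O(\log^2 n)$, so maximum likelihood decoding and the full weight histogram take quasi-polynomial time. Concatenating standard good codes only achieves linear distance with $w$ a power of $n$. Our construction also gives distance $n2^{-O(\sqrt{\log n})}$ with polynomial-time contraction. Conversely, we prove that every stabilizer code has distance at most $2n^{1-c/(w^{2/3}\log w)}$ for a constant $c>0$, whatever the geometry of its network. Linear distance is therefore compatible with exact contraction in quasi-polynomial time, but not in polynomial time.
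\end{abstract}

\maketitle

\section{Introduction}
Many of the most accurate decoders for quantum codes work by contracting a tensor network \cite{FP14,BSV14}. Usually the contraction has to be approximated. It is exact and efficient for concatenated codes \cite{Poulin06}, codes with small trellises \cite{OT06} and holographic codes \cite{FHM20}. Tensor-network codes \cite{FHM20,CL21} put these examples in one framework, in which a large code is assembled from small seed tensors. Farrelly, Tuckett and Stace \cite{FTS21} showed that the same network gives the distance and the weight histogram of each logical coset, and proved that this is efficient for holographic codes. They proposed looking for high-distance codes among contractible networks, and they asked whether the structure of the network limits the parameters of the code.

Since then, the distance calculator has been extended to general weight enumerators \cite{CGLW23}, and its contraction order has been optimized \cite{PVB25}. Most recently, Cheng and Pan \cite{CP26} and Cheng, Guo and Pan \cite{CGP26} gave algorithms for exact decoding and for distances whose cost is exponential only in a rank-width. These results leave open how good a code of small width can be. The best trade-off that we know how to get from earlier work comes from concatenating good codes of length $O(w)$, which gives width $w$ and distance $n^{1-O(1/\log w)}$. In the other direction, the distance is bounded by the treewidth of the connectivity graph \cite{BK21}, and bounded-weight stabilizers force a bond dimension exponential in the distance \cite{SCL26}. Both bounds rely on low-weight stabilizers, which tensor-network codes need not have. Other known limits involve the rate of a classical code \cite{Kashyap09b} or the geometric measure of entanglement \cite{BLLY24}.

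In this work, we determine the trade-off between distance and width up to a polynomial in the width. We first construct codes of width $w$ and distance $n^{1-O(1/\sqrt w)}$, which replaces $\log w$ above by $\sqrt w$. In particular, polylogarithmic width is enough for linear distance. We then prove a bound of the same form for all stabilizer codes. It shows that no choice of geometry, seed tensors or contraction order gives linear distance with polynomial-size tensors. Table \ref{table:summary} collects the results.

\begin{table*}
\begin{center}
\begin{tabular}{| l | c | c | c |}
\hline
 & Concatenating good codes & Theorem \ref{thm:codes} & Limit from Theorem \ref{thm:bound}\\ \hline
Distance at width $w$ & $n^{1-O(1/\log w)}$ & $n^{1-O(1/\sqrt w)}$ & $2n^{1-\Omega(1/(w^{2/3}\log w))}$\\ \hline
Distance in polynomial time & $n2^{-O(\log n/\log\log n)}$ & $n2^{-O(\sqrt{\log n})}$ & $n2^{-\Omega((\log n)^{1/3}/\log\log n)}$\\ \hline
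Width for linear distance & $n^{\epsilon}$, any fixed $\epsilon>0$ & $O(\log^2 n)$ & $\Omega\big((\log n/\log\log n)^{3/2}\big)$\\ \hline
\end{tabular}
\end{center}
\caption{Distance versus width. The two middle columns are achieved by infinite families with one logical qubit. The last column applies to all stabilizer codes with at least one logical qubit. Polynomial-time contraction corresponds to $w=O(\log n)$.}
\label{table:summary}
\end{table*}

\section{Stabilizer codes}
We ignore phases, so that Pauli operators on $n$ qubits form the vector space $\F_2^{2n}$. An $[[n,k,d]]$ stabilizer code \cite{Gottesman97} is given by a subspace $\mathcal S$ of commuting operators, with dimension $n-k$. A non-trivial logical operator commutes with $\mathcal S$ but is not in $\mathcal S$. The distance $d$ is the smallest weight of such an operator.

It will be useful to work in the quotient $Q=\F_2^{2n}/\mathcal S$. An element of $Q$ specifies both the syndrome and the logical class of an error. For a set of qubits $A$, with complement $A^c$, let $\mathcal S_A$ be the stabilizers supported in $A$. Let $Q_A\subset Q$ be the classes that have a representative supported in $A$. Since $\dim Q_A=2|A|-\dim\mathcal S_A$, we can define
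\begin{equation}\label{eq:lambda}
\begin{split}
\lambda(A)&=\dim\mathcal S-\dim\mathcal S_A-\dim\mathcal S_{A^c}\\
&=\dim(Q_A\cap Q_{A^c}).
\end{split}
\end{equation}
This function is symmetric and submodular, so $\lambda(A)=\lambda(A^c)$ and $\lambda(A\cup B)\le\lambda(A)+\lambda(B)$.

We will also use one standard existence result \cite{CS96}. There is a constant $\delta_0>0$ such that, for every $K$, there is an $[[n_0,K,d_0]]$ code with $n_0=O(K)$ and $d_0\ge\delta_0n_0$. Explicit families of good codes are given in \cite{ALT01}.

\section{Contraction width of tensor-network codes}
\label{sec:width}
The code tensor $T(L)$ of \cite{FHM20,FTS21} has one four-valued index per qubit and is the indicator function of the coset of the logical operator $L$. Decoding and distance calculation both come down to evaluating
\begin{equation}\label{eq:chi}
\chi(y)=\sum_{P\in y}\prod_{i=1}^n p_i(P_i)
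\end{equation}
for classes $y\in Q$. If $p_i$ is the distribution of Pauli errors on qubit $i$, then maximum likelihood decoding picks the class with the measured syndrome and the largest $\chi(y)$. If instead $p_i$ is $1$ on the identity and a formal variable on the other Paulis, then $\chi(y)$ is the weight histogram of the coset $y$.

A \emph{contraction tree} is a rooted binary tree whose leaves are the qubits. Each node $u$ defines the set $A_u$ of qubits below it. The width of the tree is $\max_u\lambda(A_u)$, and the \emph{width} of the code is the smallest width of any tree. This is the usual branchwidth of $\lambda$. It controls the cost of contraction from both sides.

First, take any network for the stabilizer tensor $T(\openone)$, attach a vector $p_i$ to each physical leg, and contract the tensors in pairs. Each intermediate tensor has absorbed the vectors of some set $A$, and these sets form a contraction tree. The open legs of the intermediate tensor cut the network between $A$ and $A^c$. As a matrix across this cut, $T(\openone)$ consists of one all-ones block for each coset of $\mathcal S_A+\mathcal S_{A^c}$ in $\mathcal S$, so it has rank $2^{\lambda(A)}$. Hence, for a code of width $w$, some intermediate tensor has at least $2^w$ entries.

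Second, given a tree of width $w$, we can evaluate (\ref{eq:chi}) in $4^w\mathrm{poly}(n)$ arithmetic operations. This is the familiar dynamic program on a tree \cite{Forney01,Kashyap09a,CP26,CGP26}. At a node with qubits $A$, we store the partial sum over operators on $A$ for each class in $Q_A\cap(y+Q_{A^c})$, since no other class can be completed to $y$. There are $2^{\lambda(A)}$ such classes, so combining two tables takes at most $4^w$ products. For one logical qubit, four evaluations give the optimal correction, or the distance and all logical coset weights.

\section{Linear distance from narrow tensor networks}
\label{sec:codes}
Our first result is the following.

\begin{theorem}\label{thm:codes}
There is a constant $\delta>0$ such that, for every large enough $w$ and every integer $j\ge1$, there is an $[[n,1,d]]$ stabilizer code with a contraction tree of width at most $w$ and with
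\begin{equation}
\log n=\Theta(j\sqrt w),\qquad d\ge\delta^jn.
\end{equation}
The implied constants are independent of $j$ and $w$.
\end{theorem}

Taking $j=1$ gives linear distance with $w=O(\log^2n)$. Taking $j=\lceil\sqrt w\rceil$ gives $w=O(\log n)$ and $d\ge n2^{-O(\sqrt{\log n})}$. Fixing $w$ gives $d\ge n^{1-O(1/\sqrt w)}$.

Ordinary concatenation loses a constant fraction of the relative distance at every level, since a seed code cannot have distance much above half its length. We avoid paying this repeatedly by passing up many logical qubits with unequal protection. Together they record roughly how much weight an operator has spent in a block. This is a form of generalized concatenation \cite{Fujita06,GSS09}. The seeds act as ramp secret sharing schemes \cite{BM84} with staggered thresholds, and the accounting resembles the merging of summaries in streaming algorithms \cite{MP80}.

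Let us start with an explicit version, which has linear distance and $w=O(\log^3n)$. Fix $h\ge4$, and use qudits over $\F_q$, where $q$ is the smallest power of two with $q\ge h^2$. Each qudit consists of $\log_2q$ qubits. A level-$\ell$ block is a CSS code on $h^\ell$ \emph{sites}, each holding $h^2$ qudits. It has $h^2$ logical qudits, arranged in $h$ rows and $h$ columns. We maintain the following property. An $X$-type or $Z$-type logical operator that acts non-trivially somewhere in row $a$ occupies at least
\begin{equation}\label{eq:rows}
\frac{a}{h}(h-2)^\ell\quad\text{or}\quad\frac{h+1-a}{h}(h-2)^\ell
\end{equation}
sites, respectively, whatever it does in the other rows. At level zero we take one unencoded site, for which this is trivial.

To go up a level, take $h$ blocks. For each $a$, the $a$th columns of all the blocks contain $h^2$ qudits in total. Use these as the physical qudits of a quantum Reed--Solomon code \cite{GGB99}, defined by Reed--Solomon codes $C_2\subset C_1$ of length $h^2$ with
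\begin{equation}
\dim C_1=h^2+1-a(h-2)=\dim C_2+h.
\end{equation}
Its $h$ logical qudits become row $a$ of the new block. Its $X$ distance is at least $a(h-2)$, and its $Z$ distance is at least $\dim C_2+1\ge(h+1-a)(h-2)$.

Now suppose an operator acts on $u$ qudits of one column of an old block. One of them is in row $u$ or higher, and one is in row $h+1-u$ or lower. So by (\ref{eq:rows}) the operator occupies at least $(u/h)(h-2)^\ell$ sites of that block, for either type. This is linear in $u$, so we can sum over the blocks. Using the distances of the seed then gives (\ref{eq:rows}) at level $\ell+1$.

After $h$ levels, keep one logical qubit from row $\lceil h/2\rceil$ and fix the rest to $|0\rangle$. Every non-trivial logical operator occupies at least a fraction $\frac12(1-2/h)^h\ge1/32$ of the sites. Finally, encode each site in a good code of length $n_0=O(h^2\log h)$. The result has $n=n_0h^h$ and $d\ge\delta_0n/32$.

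For the contraction tree, we merge sibling blocks one at a time. Any set of siblings meets the rest of the network in at most $h^3$ qudit legs, and a subset of one site has $\lambda\le2n_0$. So the width is $O(h^3\log h)=O(\log^3n)$.

To reach $O(\log^2 n)$, we replace the linear functions of $a$ in (\ref{eq:rows}) by quadratic ones. An operator that spreads itself unevenly over the blocks then pays extra weight, proportional to a variance. As a result, each seed needs fine resolution only near its own threshold, and it can be built from random matrices of low rank. The details, which prove Theorem \ref{thm:codes}, are in appendix \ref{sec:construction}.

\section{Bounding code distance via tensor networks}
\label{sec:bound}
Since polynomial-time contraction allows $w=O(\log n)$, it is natural to try to push Theorem \ref{thm:codes} a little further. Our second result shows that this cannot give linear distance.

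\begin{theorem}\label{thm:bound}
There is a constant $c>0$ such that every $[[n,k,d]]$ stabilizer code with $k\ge1$ and width at most $w$, where $w\ge2$, satisfies
\begin{equation}
d\le2n^{1-\gamma},\qquad\gamma=\frac{c}{w^{2/3}\log w}.
\end{equation}
\end{theorem}

If $d=\Omega(n)$, then $\gamma\log n$ is bounded, which forces $w=\Omega((\log n/\log\log n)^{3/2})$. By section \ref{sec:width}, every exact contraction then involves a tensor of superpolynomial size. There is no classical analogue of this bound, as the repetition code has distance $n$ and width one.

The proof is in appendix \ref{sec:proof}, and the idea is as follows. A region of the code interacts with the rest through a space of dimension $O(w)$. For a subspace of it, we count the qubits needed to produce that subspace, and the qubits that must be removed to produce nothing more. For the whole code, both counts are bounded below by $d$. When we merge many regions, we let each one sweep through a chain of subspaces with a random delay. Most of the vectors that arrive during a short time window turn out to have no effect on the boundary of the merged region. They can be omitted from the first count and ignored in the second. This saves a fraction $\Omega(w^{-2/3})$ each time the size of the region grows by a factor $\mathrm{poly}(w)$.

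Tracking a potential in this way is similar in spirit to lower bounds for deterministic approximate counting \cite{Wang25}. Here the linear structure of the boundary space is essential.

\section{Discussion}
We have shown that the smallest width compatible with linear distance lies between $(\log n)^{3/2-o(1)}$ and $O(\log^2n)$. This answers the question of \cite{FTS21} for the distance. A narrow network does limit the distance, but far more weakly than a narrow connectivity graph does \cite{BK21}. It also shows that there are polynomial-time contractible codes whose distance is well beyond that of ordinary concatenation.

The exponents $3/2$ and $2$ do not match, and we do not know the true value. Theorem \ref{thm:bound} concerns exact contraction for stabilizer codes, so it says nothing about approximate contraction, other decoding algorithms or non-stabilizer codes. Our constructions are asymptotic, with large constants. They have one logical qubit and some high-weight stabilizers, and we have assumed perfect measurements. It would be interesting to know whether seeds with staggered $X$ and $Z$ distances also help at small sizes, where the distance calculator of \cite{FTS21} could be used to search for them.

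\appendix
\section{Codes with linear distance and small width}
\label{sec:construction}
Here we prove Theorem \ref{thm:codes}.

\subsection{Blocks}
A \emph{block} is a subspace $\Gamma\subset\F_2^K\oplus(\F_2^K)^N$. The first $K$ coordinates are its \emph{top legs}, and the rest form $N$ sites of $K$ qubits. We call the elements of $\Gamma$ its $X$ operators and the elements of $\Gamma^\perp$ its $Z$ operators. An operator \emph{touches} a leg if it is non-zero there. Its \emph{density} $\omega$ is the fraction of sites on which it is non-zero.

The level-zero block is $\{(\xi,\xi):\xi\in\F_2^K\}$, which is its own dual. To go up a level, we take $m$ copies of $\Gamma$, called the children, and a seed $\Sigma\subset\F_2^K\oplus(\F_2^K)^m$. The new block consists of all $(\xi,x_1,\dots,x_m)$ for which there are $\xi_i$ with
\begin{equation}
(\xi,\xi_1,\dots,\xi_m)\in\Sigma,\qquad(\xi_i,x_i)\in\Gamma.
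\end{equation}
Its dual is obtained in the same way from $\Sigma^\perp$ and $\Gamma^\perp$ \cite{Forney01}. So this is just contraction of CSS code tensors.

Fix a large integer $J$ and put $s=2^{-J}$. A \emph{scale} is a number $r\in\{s,2s,4s,\dots,1\}$. A \emph{type} is a pair $(r,\tau)$, where $r$ is a scale and $\tau\in\{0,r^2,2r^2,\dots,1\}$. Let
\begin{equation}
m=C_0/s,\qquad b_r=(4J+22)(r/s)^3,
\end{equation}
where $C_0$ is an absolute integer constant chosen below. A block has $mb_r$ top legs of each type $(r,\tau)$, so $K=O(Js^{-4})$.

Put $\Delta_\ell=2\ell s^2$. We will show that, for $\ell\le s^{-2}/16$, any operator of the level-$\ell$ block that touches a top leg of type $(r,\tau)$ satisfies
\begin{equation}\label{eq:inv}
\sqrt\omega\ge
\begin{cases}
\tau-r^2-\Delta_\ell&\text{for $X$ operators,}\\
1-\tau-r^2-\Delta_\ell&\text{for $Z$ operators.}
\end{cases}
\end{equation}
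At level zero this holds because $\omega=1$.

\subsection{The seed}
The seed is a direct sum of one \emph{gadget} for each type. The gadget for $(r,\tau)$ outputs the $g=mb_r$ new top legs of that type. It has one \emph{term} for each scale $D\ge r$. Different terms use disjoint sets of the children's top legs, and unused legs are set to zero in $\Sigma$.

Consider one term, and put $\eta=2^{-9}$ and $\epsilon=\eta D^2$. An \emph{offset} is a non-zero integer multiple $z$ of $\epsilon$ with $0\le\tau+z\le1$. For each offset, the term takes from each child a \emph{bundle} of $b_r$ legs of a type $(r',\tau')$. Here $r'$ is the largest scale not exceeding $\max(|z|,D)/32$, or $s$ if there is none, and $\tau'$ is as close as possible to $\tau+z$. Thus
\begin{equation}\label{eq:err}
|\tau'-\tau-z|+r'^2\le\eta\max(z^2,D^2)+2s^2.
\end{equation}
We call a bundle upper if $z>0$ and lower if $z<0$.

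Let us check that each child has enough legs. A request for type $(r',\tau')$ has $r\le D<64r'$ and $|\tau-\tau'|\le65r'$. For each $r$, this leaves $O(r'/r^2)$ values of $\tau$. For each of these and each $D$, there are $O(r'^2/D^2)$ offsets with $|\tau+z-\tau'|\le r'^2$, which sums to $O(r'^2/r^2)$ over $D\ge r$. So the number of legs requested is
\begin{equation}
\sum_rO\!\left(\frac{b_rr'^3}{r^4}\right)=\sum_rO\!\left(\frac{b_{r'}}{r}\right)=O\!\left(\frac{b_{r'}}{s}\right).
\end{equation}
This is at most $mb_{r'}$ if $C_0$ is large enough.

Each term has an internal variable $u_D\in\F_2^R$, with
\begin{equation}
R=g(10+D/\epsilon),
\end{equation}
and its own binary matrices $H$, $G$, $G_0$ and $M$. The matrices $G_0$ and $M$ have $3g$ and $g$ rows. Write $x$ and $x'$ for the values on the upper and lower legs of the term. The $X$ operators of the gadget are defined by
\begin{equation}\label{eq:gadget}
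u_D=Hx,\qquad x'=Gu_D,\qquad G_0u_D=0
\end{equation}
for every term, and the output $\xi$ is the sum of $Mu_D$ over the terms. It follows that a $Z$ operator with output $\zeta$, upper values $\nu$ and lower values $\nu'$ satisfies, in every term,
\begin{equation}\label{eq:dual}
\nu=H^T(M^T\zeta+G^T\nu'+G_0^T\nu_0)
\end{equation}
for some vector $\nu_0$.

Call a set of upper legs \emph{initial} if it consists of, in each child, some number of the bundles with smallest $|z|$. Define initial sets of lower legs in the same way. We need two properties, for all initial sets $U$ of upper legs and $U'$ of lower legs. Here $H_U$ denotes the columns of $H$ in $U$, and $G_{U'}$ denotes the rows of $G$ in $U'$.
\begin{enumerate}
\item[(a)] If $\min(|U|,R)\le|U'|+2g$, then no non-zero $u$ in the range of $H_U$ has $G_0u=0$ and $G_{U'}u=0$.
\item[(b)] If $\min(|U|,R)\ge|U'|+5g$, then the rows of $MH_U$, $G_0H_U$ and $G_{U'}H_U$ are together linearly independent.
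\end{enumerate}
Choose the matrices uniformly at random. In (a), we impose $|U'|+3g$ random conditions on a space of dimension at most $|U'|+2g$, so the failure probability is at most $2^{-g}$. In (b), the $|U'|+4g$ rows of $M$, $G_0$ and $G_{U'}$ are independent except with probability $2^{-g}$. Their product with $H_U$ is then uniformly random, and it has full row rank except with probability $2^{-g}$.

Each child has at most $1/\epsilon\le2^{2J+9}$ upper bundles, and the same for lower bundles. So there are at most $2^{m(4J+20)}$ pairs $(U,U')$. As $g\ge m(4J+22)$, a term fails with probability at most $2^{1-2m}$. There are $O(Js^{-2})$ terms in the seed, so they all satisfy (a) and (b) with probability tending to one as $J$ grows. We fix such a seed and use it at every level.

\subsection{Distance}
Assume (\ref{eq:inv}) at level $\ell$, and write $\Delta=\Delta_{\ell+1}$. Take an operator of the new block that touches an output of the gadget $(r,\tau)$. Let $\omega_i$ be its density on child $i$, and let $\av{\cdot}$ denote the average over children. Put $a_i=\min(\sqrt{\omega_i},1-\Delta)$ and
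\begin{equation}
y_i=\begin{cases}
a_i+\Delta-\tau&\text{for an $X$ operator,}\\
a_i+\Delta-(1-\tau)&\text{for a $Z$ operator.}
\end{cases}
\end{equation}
Note that $|y_i|\le1$.

Suppose that, in child $i$, the operator touches the bundle with offset $z$ in term $D$. Write $z^*=z$ for an $X$ operator and $z^*=-z$ for a $Z$ operator. Then
\begin{equation}
z^*\le y_i+\eta\max(z^2,D^2).
\end{equation}
This follows from (\ref{eq:inv}) and (\ref{eq:err}) if $a_i=\sqrt{\omega_i}$, and from $0\le\tau+z\le1$ otherwise. If $|z|>D$ and $z^*>y_i$, it gives $|z^*-y_i|\le|z|/2$, so $z^2\le4y_i^2$. In all cases, therefore,
\begin{equation}\label{eq:touch}
z^*\le\hat y_i,\qquad\text{where }\hat y_i=y_i+4\eta y_i^2+\epsilon.
\end{equation}

\textbf{Case I}: $X$ operators.

Some term has $u_D\ne0$. In this term, let $U$ consist of the upper bundles with $z\le\hat y_i$, and let $U'$ consist of the lower bundles with $z>\hat y_i$. By (\ref{eq:touch}), $x$ is supported in $U$ and $x'$ vanishes on $U'$. So (a) forces $|U|-|U'|>2g$.

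Child $i$ contributes at most $\max(\hat y_i,0)/\epsilon$ bundles to $U$. It contributes at least $\max(-\hat y_i,0)/\epsilon-1$ bundles to $U'$, because $\hat y_i\ge-\tau$ ensures that these offsets exist. Hence $|U|-|U'|\le g(\av{\hat y}/\epsilon+1)$, and so
\begin{equation}\label{eq:caseX}
\av y+4\eta\av{y^2}>0.
\end{equation}

\textbf{Case II}: $Z$ operators.

Use the term with the smallest $D\ge r$ such that $D^2\ge\av{y^2}$. Then $D^2\le r^2+4\av{y^2}$. Let $U'$ consist of the lower bundles with $-z\le\hat y_i$, and let $U$ consist of the upper bundles with $-z>\hat y_i$. Now $\nu'$ is supported in $U'$ and $\nu$ vanishes on $U$. Since $\zeta\ne0$, equation (\ref{eq:dual}) gives a dependency among the rows in (b). So $\min(|U|,R)<|U'|+5g$.

We have
\begin{equation}
|U'|\le\frac g\epsilon\big(\av{|y|}+4\eta\av{y^2}+\epsilon\big)\le g\Big(\frac D\epsilon+5\Big),
\end{equation}
so $|U'|+5g\le R$, and therefore $|U'|-|U|>-5g$. Counting as before, now using $\hat y_i\ge\tau-1$, gives $|U'|-|U|\le g(\av{\hat y}/\epsilon+1)$. Hence
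\begin{equation}\label{eq:caseZ}
\av y>-4\eta\av{y^2}-7\epsilon\ge-32\eta\av{y^2}-7\eta r^2.
\end{equation}

Both (\ref{eq:caseX}) and (\ref{eq:caseZ}) imply $\av y+\av{y^2}/16\ge-r^2/2$. Let $v$ be the variance of the $y_i$, which is also that of the $a_i$. If $\av y<0$, then $\av{y^2}\le v-\av y$, so
\begin{equation}
-\frac{r^2}2\le\frac{15}{16}\av y+\frac v{16}\le\frac{\av y}2+\frac v4.
\end{equation}
Thus $\av y+v/2\ge-r^2$, and this is also true if $\av y\ge0$. Finally, since $0\le a_i\le1$,
\begin{equation}
\sqrt\omega\ge\sqrt{\av{a^2}}\ge\av a+v/2.
\end{equation}
Substituting the definition of $y_i$ gives (\ref{eq:inv}) at level $\ell+1$.

We stop at $\ell=s^{-2}/16$, where $\Delta_\ell=1/8$ and $N=m^\ell$. Keep one top leg of type $(s,1/2)$, and restrict $\Gamma$ to operators that vanish on the other top legs. The dual of this restriction is the projection of $\Gamma^\perp$. By (\ref{eq:inv}), an operator of either kind that touches the remaining leg has $\omega\ge1/16$.

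Let $C_1$ be the projection of the restricted $\Gamma$ onto the sites, and let $C_2\subset C_1$ come from the operators that do not touch the leg. Neither $\Gamma$ nor its dual contains an operator supported only on the leg, so $C_2$ has codimension one in $C_1$. The CSS code with $X$ stabilizers $C_2$ and $Z$ stabilizers $C_1^\perp$ therefore has one logical qubit. Each non-trivial logical operator occupies at least $N/16$ sites. Encoding every site in a good code of length $n_0=O(K)$ gives
\begin{equation}
d\ge\delta_0n/16,\qquad\log n=\Theta(Js^{-2}).
\end{equation}

\subsection{Width}
For the contraction tree, merge the qubits of each site in any order, and merge the children of each block one at a time. A subset of a site has $\lambda\le2n_0=O(Js^{-4})$. Every other set $A$ in the tree is a union of children of one block. For these sets, encoding the sites does not change $\lambda$.

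Define $\lambda_C(A)=\dim C-\dim C_A-\dim C_{A^c}$ for a binary code $C$, as in (\ref{eq:lambda}). This is unchanged when $C$ is replaced by $C^\perp$, so $\lambda=\lambda_{C_1}+\lambda_{C_2}$.

By (\ref{eq:gadget}), all the internal variables are linear functions of the word in $C_1$. For each term in the seed of our block, record $u_D$ and the part of $Hx$ coming from the children in $A$. This is $2\sum R$ bits, where the sum is over all terms in one seed. Suppose these bits all vanish. Then all lower legs of this seed are zero, and we may keep the values inside $A$ and set everything else to zero without violating (\ref{eq:gadget}). So the restriction of the word to $A$ lies in $C_2$.

It follows that $\lambda_C(A)\le2\sum R$ for both $C=C_1$ and $C=C_2$. There are $O(r^{-2})$ gadgets of scale $r$, and the terms of each contribute $O(mb_r/r)$ to $\sum R$. Hence
\begin{equation}
\lambda(A)\le4\sum R=\sum_rO\!\left(\frac{mb_r}{r^3}\right)=O(J^2s^{-4}).
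\end{equation}
So the width is at most $C_*J^2s^{-4}$ for a constant $C_*$.

Given $w$, take the largest $J$ with $C_*J^2s^{-4}+2\le w$. Then $Js^{-2}=\Theta(\sqrt w)$, which proves the theorem for $j=1$ with $\delta=\delta_0/16$. For general $j$, concatenate $j$ levels of this code. Lengths multiply, and the distance is at least the product of the distances. Grafting the contraction trees together increases $\lambda$ by at most two, on account of the logical leg of each copy. This completes the proof.

\section{Proof of the distance bound}
\label{sec:proof}
Here we prove Theorem \ref{thm:bound}.

\subsection{Profiles}
Fix a non-trivial logical operator, with class $p\in Q$. The \emph{boundary} of a set of qubits $A$ is
\begin{equation}
\partial A=Q_A\cap(Q_{A^c}+\mathrm{span}\{p\}),
\end{equation}
which has dimension at most $\lambda(A)+1$. For a subspace $V\subset\partial A$, define
\begin{equation}
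\begin{split}
\alpha_A(V)&=\min\{|X|:X\subset A,\ V\subset Q_X\},\\
\beta_A(V)&=\min\{|Y|:Y\subset A,\ Q_{A\setminus Y}\cap\partial A\subset V\}.
\end{split}
\end{equation}
As $V$ grows, $\alpha_A$ cannot decrease and $\beta_A$ cannot increase.

These costs are subadditive. Let $A$ be a disjoint union of sets $A_i$, let $V_i\subset\partial A_i$, and let $V=(\sum_iV_i)\cap\partial A$. Then
\begin{equation}\label{eq:subadd}
\alpha_A(V)\le\sum_i\alpha_{A_i}(V_i),\quad\beta_A(V)\le\sum_i\beta_{A_i}(V_i).
\end{equation}
The first inequality is immediate. For the second, take optimal sets $Y_i$, and suppose $u=\sum_iu_i\in\partial A$ with $u_i\in Q_{A_i\setminus Y_i}$. Writing $u_i=u-\sum_{j\ne i}u_j$ shows that $u_i\in\partial A_i$. So $u_i\in V_i$ and $u\in V$.

A \emph{chain} for $A$ is a non-empty set of nested subspaces of $\partial A$. Its \emph{profile} is the function of $t\in\mathbb R$ given by
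\begin{equation}
f(t)=\min_V\max\{\alpha_A(V)e^{-t},\ \beta_A(V)e^t\},
\end{equation}
where $V$ runs over the chain. Let $\rho(A)$ be the minimum over chains of the $L^2(\mathbb R)$ norm $\|f\|$. The chain $\{0,\partial A\}$ has $f(t)\le|A|e^{-|t|}$, so
\begin{equation}\label{eq:trivial}
\rho(A)\le|A|.
\end{equation}

If $A$ contains all the qubits, then $\partial A=\mathrm{span}\{p\}$, and $\alpha_A(\partial A)\ge d$. We also have $\beta_A(0)\ge d$, which is the cleaning lemma \cite{BT09}. Indeed, if $p\notin Q_{A\setminus Y}$, then some linear functional on $Q$ vanishes on $Q_{A\setminus Y}$ but not on $p$. This functional is commutation with a non-trivial logical operator supported in $Y$. So every profile is at least $de^{-|t|}$, and
\begin{equation}\label{eq:root}
\rho(\text{all qubits})\ge d.
\end{equation}

We need two more facts about profiles. First, $f(t)e^t$ is non-decreasing and $f(t)e^{-t}$ is non-increasing. Hence
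\begin{equation}\label{eq:lip}
f(t')\ge e^{-|t'-t|}f(t),\qquad\sup f\le\|f\|.
\end{equation}
Second, let $V(t)$ be the largest member of the chain with $\alpha_A\le f(t)e^t$. It contains the minimizer in the definition of $f(t)$, so
\begin{equation}\label{eq:sweep}
\alpha_A(V(t))\le f(t)e^t,\qquad\beta_A(V(t))\le f(t)e^{-t}.
\end{equation}
The family $V(t)$ is increasing and right-continuous. So there are at most $\dim\partial A$ vectors $u_1,u_2,\dots$, with times $-\infty\le\tau(u_1)\le\tau(u_2)\le\dots$, such that $V(t)$ is spanned by those with $\tau(u)\le t$.

\subsection{Merging regions}
\begin{lemma}\label{lem:merge}
Let $W\ge1$, $\sigma=W^{-1/3}/16$ and $\kappa=\sigma^2$. Let $A$ be a disjoint union of sets $A_i$, where $\partial A$ and all the $\partial A_i$ have dimension at most $W$. Suppose $\rho(A_i)\le B_i$, and that $B_i\le\kappa^2B/256$ for all $i$, where $B=\sum_iB_i$. Then $\rho(A)\le(1-\kappa/5)B$.
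\end{lemma}

\begin{proof}
Take an optimal chain for each $A_i$, with profile $f_i$ and family $V_i(t)$. Let $\theta_i$ be independent Gaussians with mean zero and variance $\sigma^2$. We use the random chain
\begin{equation}
V(t)=\Big(\sum_iV_i(t+\theta_i)\Big)\cap\partial A,
\end{equation}
and we show that its profile $f$ satisfies $\E\|f\|\le(1-\kappa/5)B$.

\emph{Critical vectors.} Consider a vector $u$ of region $i$ with finite $\tau(u)$. It arrives at time $s=\tau(u)-\theta_i$. Let $P$ be the span of the vectors before $u$ in the list for region $i$, and let $Z_i(t)=\sum_{j\ne i}V_j(t+\theta_j)$. Define
\begin{equation}
\begin{split}
\phi&=\inf\{t:u\in P+Z_i(t)+\partial A\},\\
\psi&=\inf\{t:u\in P+Z_i(t)\},
\end{split}
\end{equation}
which may be infinite. We have $\phi\le\psi$, and neither depends on $\theta_i$. Call $u$ \emph{critical} if $\phi-2\kappa\le s\le\psi+2\kappa$. Let $I_i$ be the union of the intervals $[s-\kappa,s+\kappa]$ over the critical vectors of region $i$.

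Almost surely, vectors from different regions arrive at different times. If $\phi<s<\psi$, then adding $u$ at its arrival time enlarges the intersection with $\partial A$. So at most $W$ vectors in total have $\phi<s<\psi$. Any other critical vector has $s$ in $[\phi-2\kappa,\phi]$ or $[\psi,\psi+2\kappa]$. Conditioned on the $\theta_j$ with $j\ne i$, this has probability at most $4\kappa/(\sigma\sqrt{2\pi})\le1.6\sigma$. Writing $|I_i|$ for the total length of $I_i$, we get
\begin{equation}\label{eq:bad}
\sum_iB_i\,\E|I_i|\le2\kappa W\Big(\frac{\kappa^2B}{256}+1.6\sigma B\Big)\le\frac B{1024},
\end{equation}
where we used $\sigma^3W=1/4096$.

\emph{Free windows.} Fix $t$. Let $t_i^\pm=t+\theta_i\pm\kappa$ if $t\notin I_i$, and let $t_i^\pm=t+\theta_i$ otherwise. We claim that, for both signs,
\begin{equation}\label{eq:window}
\Big(\sum_iV_i(t_i^\pm)\Big)\cap\partial A=V(t).
\end{equation}
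To see this, go from the times $t_i^-$ to the times $t_i^+$ by adding vectors one at a time, in order within each region. Every vector $u$ that we add has $|s-t|\le\kappa$ and is not critical. Just before it is added, the span is $P+Z$, where $Z_i(t-\kappa)\subset Z\subset Z_i(t+\kappa)$.

If $s>\psi+2\kappa$, then $t-\kappa>\psi$, so $u$ is already in $P+Z$. If $s<\phi-2\kappa$, then $t+\kappa<\phi$, so $u\notin P+Z+\partial A$. In either case, adding $u$ leaves the intersection with $\partial A$ unchanged. Since $V(t)$ lies between the two intersections in (\ref{eq:window}), the claim follows.

\emph{The new profile.} We bound $\alpha_A(V(t))$ using the times $t_i^-$, and $\beta_A(V(t))$ using the times $t_i^+$. Define
\begin{equation}
F_i^\pm(t)=f_i(t+\theta_i\pm\kappa)\,e^{\mp\theta_i-\kappa}.
\end{equation}
By (\ref{eq:sweep}), a region with $t\notin I_i$ contributes at most $e^tF_i^-(t)$ to the first sum in (\ref{eq:subadd}), and at most $e^{-t}F_i^+(t)$ to the second. For a region with $t\in I_i$, the same holds with $f_i(t+\theta_i)e^{\mp\theta_i}$ in place of $F_i^\pm(t)$. By (\ref{eq:lip}), this exceeds $F_i^\pm(t)$ by at most $2\kappa B_ie^{|\theta_i|}$. Hence
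\begin{equation}\label{eq:newprofile}
f(t)\le\max_\pm\sum_iF_i^\pm(t)+2\kappa\sum_iB_ie^{|\theta_i|}\,\mathbf 1_{I_i}(t).
\end{equation}

For our Gaussian, $\E[h(\theta)e^{\pm\theta}]=e^{\kappa/2}\,\E[h(\theta\pm\kappa)]$ for any bounded measurable $h$. So the two signs have the same mean,
\begin{equation}
\E F_i^\pm(t)=e^{-\kappa/2}\,\E f_i(t+\theta_i),
\end{equation}
and the sum of these means over $i$ has norm at most $e^{-\kappa/2}B$.

Next, $\E\|F_i^\pm\|^2=\|f_i\|^2$, because $\E e^{2\theta_i}=e^{2\kappa}$. By independence, for each sign,
\begin{equation}
\E\Big\|\sum_i(F_i^\pm-\E F_i^\pm)\Big\|\le\Big(\sum_iB_i^2\Big)^{1/2}\le\frac{\kappa B}{16}.
\end{equation}

For the last term in (\ref{eq:newprofile}), we have $\|\mathbf 1_{I_i}\|=|I_i|^{1/2}$ and $\E e^{2|\theta_i|}\le2e^{2\kappa}\le4$. Applying Cauchy--Schwarz twice and then (\ref{eq:bad}), its expected norm is at most
\begin{equation}
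4\kappa\sum_iB_i(\E|I_i|)^{1/2}\le4\kappa\sqrt B\sqrt{\frac B{1024}}=\frac{\kappa B}8.
\end{equation}
Altogether, $\E\|f\|\le(e^{-\kappa/2}+\kappa/4)B\le(1-\kappa/5)B$.
\end{proof}

\subsection{Splitting the tree}
Take a contraction tree of width at most $w$. A \emph{piece} is a set of the form $A_u$, or $A_u\setminus A_v$ with $v$ below $u$. Every piece has $\lambda\le2w$, so its boundary has dimension at most $W=2w+1$.

A piece $A$ with at least two qubits can be split into at most five pieces of size at most $|A|/2$. This is a standard way of balancing a tree \cite{AHLT05}. Let $c$ be a lowest node with $|A_c\cap A|>|A|/2$. It is not a leaf, and its two children split $A_c\cap A$ into at most two pieces of the required size. The remainder $A\setminus A_c$ has fewer than $|A|/2$ qubits.

If $v$ is absent or below $c$, the remainder is the piece $A_u\setminus A_c$. Otherwise, let $b$ be the lowest common ancestor of $c$ and $v$, with child $b_1$ leading to $c$ and child $b_2$ leading to $v$. The remainder is then the union of $A_u\setminus A_b$, $A_{b_1}\setminus A_c$ and $A_{b_2}\setminus A_v$. Empty sets are discarded.

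Take $\kappa$ from Lemma \ref{lem:merge}, and let $m$ be the smallest power of two with $m\ge256/\kappa^2$. Repeating the split $\log_2m$ times divides any piece with $|A|>m$ into at most $m^3$ pieces $A_i$, each of size at most $|A|/m$. Put $\gamma=\kappa/(15\ln m)$. We show by induction on $|A|$ that every piece satisfies
\begin{equation}\label{eq:induction}
\rho(A)\le m^\gamma|A|^{1-\gamma}.
\end{equation}
For $|A|\le m$, this follows from (\ref{eq:trivial}). Otherwise, split $A$ as above and put $B_i=m^\gamma|A_i|^{1-\gamma}$. Then
\begin{equation}
B\ge m^\gamma|A|\,(|A|/m)^{-\gamma}\ge mB_i
\end{equation}
for every $i$, so Lemma \ref{lem:merge} applies. By concavity,
\begin{equation}
B\le m^{3\gamma}m^\gamma|A|^{1-\gamma}=e^{\kappa/5}m^\gamma|A|^{1-\gamma}.
\end{equation}
Since $(1-\kappa/5)e^{\kappa/5}\le1$, this proves (\ref{eq:induction}).

Finally, apply (\ref{eq:induction}) to the set of all qubits. By (\ref{eq:root}), we get $d\le e^{\kappa/15}n^{1-\gamma}\le2n^{1-\gamma}$. As $\kappa=\Theta(w^{-2/3})$ and $\ln m=\Theta(\log w)$, Theorem \ref{thm:bound} follows.

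\end{document}
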